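\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fM}{\mathfrak M}

\begin{document}

\begin{center}
{\Large\bf Classification of integrable Heisenberg supermagnetic models of arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the generalized Heisenberg supermagnetic models of every order that commute with a second such model. The result covers all quadratic constraints with distinct roots and all supergroups $SU(p/q)$ other than $SU(1/1)$. For $SU(2/1)$ with $S^2=S$, only combinations of the standard flows occur. For $S^2=3S-2I$ there is also a new one-parameter family of hierarchies of odd order, with Lax pairs in $psl(2/2)\rtimes sl(2)$. We give its third- and fifth-order members and their gauge equivalent fermionic equations. The only other targets with an additional hierarchy are the two-sphere and the Grassmannian $Gr(2,4)$.
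\end{abstract}

\section{Introduction}

The Heisenberg ferromagnet (HF) model
\begin{equation}
\mathbf S_t=\mathbf S\times\mathbf S_{xx},\qquad \mathbf S\cdot\mathbf S=1,
\end{equation}
is solvable by inverse scattering \cite{Ta} and is equivalent to the nonlinear Schr\"odinger equation (NLSE) \cite{La,ZT}. It belongs to a hierarchy of commuting flows. The hierarchy and the equivalence have been extended to Hermitian symmetric spaces \cite{FK,TU,LP,AA} and recently to flag manifolds \cite{DDZ}.

Makhankov and Pashaev \cite{MP} introduced the Heisenberg supermagnet (HS) model on $su(2/1)$, with the constraints (I) $S^2=S$ and (II) $S^2=3S-2I$. Higher-order versions followed \cite{Guo}. Jiang, Zhang, Guo and Yan \cite{JZGY} obtained one fifth-order model for each constraint, together with the gauge equivalent NLSEs. They fix the Lax operator $F=-i\lambda S$ and solve for its partner. This procedure works at any order, but it cannot tell whether there are other integrable HS models.

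Such questions have been answered at all orders for homogeneous scalar equations by the symbolic method of Sanders and Wang \cite{SW}. Mikhailov, Novikov and Wang \cite{MNW} recently obtained global results for two-component systems. For vector and geometric systems there are classifications at fixed low order \cite{SoW,MS}, in which Jordan triple systems play a central role \cite{SS}. We know of no classification of HS models.

In this paper we classify the HS models of all orders, without assuming a Lax pair or homogeneity. Under constraint (I), a model with one higher symmetry is a combination of the standard flows. Under constraint (II) the standard flows are not the only ones. For every constant $c$, the model
\begin{equation}\label{new}
S_t=S_{xxx}+3(2S-3I)(S_x^2)_x+3S_x^3-3c\,[S,S_{xx}]
\end{equation}
starts a further hierarchy. (The standard third-order model has $6S_x^3$ in place of $3S_x^3$.) We prove that these hierarchies complete the list, and we solve the same problem for supermatrices of any size.

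Section 2 defines the class of models. Section 3 constructs the hierarchies and Section 4 proves that there are no others. Section 5 gives the new fifth-order model and the gauge equivalent equations. Section 6 contains a summary and discussion.

\section{Heisenberg Supermagnet Model}

Let $V=V_1\oplus V_2$ be a finite-dimensional complex superspace with $V_1,V_2\ne0$. Let $\Sigma$ be $0$ on $V_1$ and $1$ on $V_2$, and put $\sigma=2\Sigma-I$. Matrices and Lie superalgebra elements are always even, with coefficients in a Grassmann algebra with infinitely many generators, so they obey the ordinary rules of calculation.

An affine change of $S$ turns any quadratic constraint with distinct roots into $S^2=S$. We therefore write
\begin{equation}\label{frame}
S=g^{-1}\Sigma g,\qquad J=g_xg^{-1},\qquad S_x=g^{-1}\sigma Jg,
\end{equation}
where $g$ is chosen so that $J$ is block off-diagonal. The two constraints of \cite{MP} become
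\[
{\rm(I)}\ \ V_1=\C^{1|0},\ V_2=\C^{1|1};\qquad
{\rm(II)}\ \ V_1=\C^{2|0},\ V_2=\C^{0|1}.
\]
In (II) we have replaced $S$ by $S-I$, and we keep this normalization from now on. Two bosonic cases will also be needed:
\[
{\rm(H)}\ \ V_1=V_2=\C^{1|0};\qquad {\rm(G)}\ \ V_1=V_2=\C^{2|0}.
\]
They correspond to the sphere of the HF model and to $Gr(2,4)$. We identify two cases if they differ by exchanging $V_1$ and $V_2$ or by reversing the parity of $V$. Coefficients are complex, so all real forms are included. In particular the HS model reads $S_t=[S,S_{xx}]$ after rescaling $t$.

Give $\partial^jJ$ the weight $j+1$. A \emph{model of order $n$} is an equation
\begin{equation}\label{model}
S_t=E=g^{-1}\sigma Wg,
\end{equation}
where the off-diagonal matrix $W$ has three properties:
\begin{itemize}
\item it is a polynomial of weight at most $n$ in the entries of $J,J_x,\dots$;
\item it is covariant under constant elements of $GL(V_1)\times GL(V_2)$;
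\item the coefficient of $\partial^{n-1}J$ is invertible.
\end{itemize}
Two models \emph{commute} if their flows do, that is, if each is a symmetry of the other.

We shall use the first fundamental theorem of invariant theory \cite{Se,BR}: the $GL(U)$-invariant multilinear forms on copies of a superspace $U$ and its dual are spanned by complete contractions. It shows that the right-hand sides in (\ref{model}) are the expressions built from $S$ and its derivatives by products and supertraces, with at most $n$ derivatives in each term, an invertible leading coefficient, and $SE+ES=E$. Indeed $g^{-1}Jg=[S,S_x]$, and $g^{-1}Z_xg=[S,[S,(g^{-1}Zg)_x]]$ for off-diagonal $Z$. The class thus contains the ansatz of \cite{JZGY}.

\section{Higher-order Heisenberg Supermagnet Models}

\subsection{The standard hierarchy}

We recall the construction of Drinfeld and Sokolov \cite{DS}. Let $\fa$ be a finite-dimensional Lie superalgebra and $H$ an even element with $\ad H$ diagonalizable. Put $\fK=\ker\ad H$ and $\fM={\rm im}\ad H$, and let $q(x)\in\fM$. There is a unique series $U=\sum_{j\ge1}\lambda^{-j}U_j$, $U_j\in\fM$, with
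\[
e^{-\ad U}(\partial-\lambda H-q)=\partial-\lambda H-h,\qquad h\in\fK[[\lambda^{-1}]],
\]
because each power of $\lambda$ determines one more $[H,U_j]$ and one more coefficient of $h$. Set
\[
Q=e^{\ad U}H=\sum_{j\ge0}\lambda^{-j}Q_j,\qquad B_n=\sum_{j=0}^n\lambda^{n-j}Q_j .
\]
Then $Q_j$ is a differential polynomial in $q$ of weight $j$, and
\begin{equation}\label{rec}
\begin{gathered}
[H,Q_{j+1}]=Q_{j,x}-[q,Q_j],\qquad Q_0=H,\qquad Q_1=q,\\
Q_2=(\ad H)^{-1}q_x+\tfrac12[q,(\ad H)^{-1}q]_{\fK}.
\end{gathered}
\end{equation}

\begin{lemma}\label{DSlemma}
The flows
\begin{equation}\label{flow}
q_{t_n}=Q_{n,x}-[q,Q_n]
\end{equation}
have the Lax pairs $(\lambda H+q,B_n)$, commute, and satisfy
\begin{equation}\label{zc}
(B_m)_{t_n}-(B_n)_{t_m}+[B_m,B_n]=0 .
\end{equation}
If $\theta$ is an involutive automorphism with $\theta H=-H$ and $\theta q=q$, then $\theta Q_n=Q_n$ for odd $n$. Hence the odd flows preserve the condition $\theta q=q$.
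\end{lemma}

\begin{proof}
The Lax representation follows from (\ref{rec}). Write $e^{-\ad U}(\partial_{t_n}-B_n)=\partial_{t_n}-\tilde B$. The $\fM$-part of the zero-curvature equation is $(\tilde B_{\fM})_x=[\lambda H+h,\tilde B_{\fM}]$, and its highest power of $\lambda$ forces $\tilde B_{\fM}=0$. Hence $Q_{t_n}=[B_n,Q]$. Taking polynomial parts in $\lambda$ gives (\ref{zc}), and the Jacobi identity then gives commutativity. Finally, uniqueness gives $\theta U(\lambda)=U(-\lambda)$, so $\theta Q_j=(-1)^{j+1}Q_j$.
\end{proof}

Take $\fa=gl(V)$, $H=\Sigma$, $q=J$ and $g_{t_n}=Q_ng$. By (\ref{zc}) at $\lambda=0$ we obtain commuting models
\[
S_{t_n}=X_n:=g^{-1}[\Sigma,Q_n]g,\qquad F=\lambda S,\quad G=g^{-1}(B_n-Q_n)g,
\]
with Lax pairs $(F,G)$. They are gauge equivalent to the higher NLSEs (\ref{flow}). The first members are
\[
X_1=S_x,\qquad X_2=[S,S_{xx}],\qquad X_3=\big(S_{xx}+3(2S-I)S_x^2\big)_x,
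\]
with $W=J$, $\sigma J_x$ and $J_{xx}-2J^3$. The model of \cite{JZGY} is $X_5$.

\subsection{The additional hierarchies}

\begin{theorem}\label{exist}
In case {\rm(II)}, for every $c\in\C$, there are commuting models $Y_1^c,Y_3^c,Y_5^c,\dots$ of all odd orders, each with a Lax pair. The same holds in cases {\rm(H)} and {\rm(G)} with $c=0$. Here $Y^c_1=S_x$ and
\begin{equation}\label{Y3}
Y_3^c=X_3-3cX_2+\tfrac32c^2X_1-3\alpha S_x^3-\tfrac32\beta\str(S_x^2)S_x,
\end{equation}
where $(\alpha,\beta)=(1,0)$, $(-2,0)$, $(2,-2)$ for {\rm(II)}, {\rm(H)}, {\rm(G)} respectively.
\end{theorem}

\begin{proof}
\emph{Case} (II). Let $L_1,L_2,L_3$ be two-dimensional symplectic spaces. Let $\fa$ have even part $\bigoplus_i sl(L_i)$ and odd part $L_1\otimes L_2\otimes L_3$, with
\[
[u_1\otimes u_2\otimes u_3,\,v_1\otimes v_2\otimes v_3]
=\langle u_3,v_3\rangle\big(\langle u_2,v_2\rangle\,u_1\!\cdot\! v_1-\langle u_1,v_1\rangle\,u_2\!\cdot\! v_2\big),
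\]
where $(u\cdot v)y=\langle v,y\rangle u+\langle u,y\rangle v$. This is the Lie superalgebra $\Gamma(1,-1,0)=psl(2/2)\rtimes sl(2)$ \cite{Sch}. Brackets of odd elements have no component in $sl(L_3)$, so the projection $\fa\to sl(L_3)$ is a homomorphism.

Let $e_i,h_i,f_i$ be the standard basis of $sl(L_i)$. The eigenvalues of $\ad(h_1-h_3)$ are $0,\pm2$. Let $\theta$ be $1$ on its kernel and $-1$ on its image, and let $H=e_3+f_3$. Then $\theta H=-H$ and
\[
\fa^\theta=\fs\oplus\C(h_1-h_3).
\]
The second summand is central in $\fa^\theta$. The subalgebra $\fs$ is spanned by $h_1$, $sl(L_2)$ and the two odd doublets on which $h_1=h_3=\pm1$. It has the even part and the odd module of $sl(2/1)$, and the Jacobi identity fixes the nonzero bracket between the doublets up to a factor. So we may identify $\fs=sl(2/1)$, with $h_1={\rm diag}(1,1,2)=\Sigma+I$. Let $\pi:\fa^\theta\to\fs$ be the projection along $h_1-h_3$.

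The general element of $\fM\cap\fa^\theta$ is
\[
q=\hat J-ch_3,
\]
with $\hat J\in\fs$ off-diagonal. Projecting (\ref{flow}) to $sl(L_3)$ shows that, for odd $n$, $c_{t_n}$ is the $x$-derivative of a differential polynomial in $c$ alone. We may therefore take $c$ constant. Applying $\pi$ to the zero-curvature equations at $\lambda=0$ shows that the equations
\[
\hat g_x=(\hat J-ch_1)\hat g,\qquad \hat g_{t_n}=(\pi Q_n)\hat g\quad(n\text{ odd})
\]
are compatible. They define commuting flows $Y_n^c$ of $S=\hat g^{-1}\Sigma\hat g$, with Lax pairs
\begin{equation}\label{lax}
F=\lambda\Ad(\hat g^{-1})H+c(h_1-h_3),\qquad G=\Ad(\hat g^{-1})(B_n-\pi Q_n).
\end{equation}

The even part of $\fs$ commutes with $H$ and $h_3$, so the $Q_n$ are covariant. The frame (\ref{frame}) is $g=e^{cxh_1}\hat g$. Hence $Y^c_n$ has the form (\ref{model}), where $W$ is the odd part $\hat W$ of $Q_n$ with $\partial^j\hat J$ replaced by $(\partial-c\sigma)^jJ$. Since $(\ad H)^2=1$ on the odd part of $\fa$, the leading term of $W$ is $\partial^{n-1}J$.

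It remains to compute $n=3$. Write $HZ$ for $[H,Z]$ when $Z$ is in the odd part, and similarly for $e_3,f_3$. From (\ref{rec}),
\begin{gather*}
Q_2=H\hat J_x-\tfrac12c^2H+\tfrac12[\hat J,H\hat J],\\
\hat W=\hat J_{xx}-c\sigma\hat J_x-\tfrac12c^2\hat J-\tfrac12[H\hat J,[\hat J,H\hat J]].
\end{gather*}
Split $\hat J=q_++q_-$ according to the eigenvalues of $h_3$, so that $H\hat J=f_3q_++e_3q_-$. Brackets of odd elements have $h_3$-weight zero, so $[q_+,e_3q_-]=[q_-,f_3q_+]=0$. Applying $e_3$ to the second relation gives $[e_3q_-,f_3q_+]=[q_+,q_-]$. The Jacobi identity then yields
\[
[e_3q_-,[q_+,f_3q_+]]=[q_+,[q_+,q_-]]=-2q_+q_-q_+ ,
\]
and likewise with $+$ and $-$, $e_3$ and $f_3$ exchanged. The remaining terms have $h_1$-weight $\pm3$ and vanish. Thus $[H\hat J,[\hat J,H\hat J]]=-2\hat J^3$, and
\begin{equation}\label{W3}
\hat W=\hat J_{xx}-c\sigma\hat J_x-\tfrac12c^2\hat J+\hat J^3,\qquad
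W=J_{xx}-3c\sigma J_x+\tfrac32c^2J+J^3 .
\end{equation}
As $S_x^3=-g^{-1}\sigma J^3g$, this is (\ref{Y3}).

\emph{Cases} (H) \emph{and} (G). Let $\rho$ be the representation of $sl(V)$ on $L=S^2\C^2$ or $L=\Lambda^2\C^4$. It is an isomorphism onto $so(L)$. Take $\fa=gl(L)$, let $\theta$ be minus the adjoint, and put $H=\rho(\Sigma-\frac12I)^2$. The eigenvalues of $\rho(\Sigma-\frac12I)$ are $0,\pm1$. Hence $H$ is a self-adjoint projector, and $\fM\cap\fa^\theta$ consists of the elements $q=\rho(J)$. The preceding argument applies with $\pi=\rho^{-1}$ and $c=0$, and for $n=3$ it gives $\rho(W)=q_{xx}-2q^3$.

In case (H), a generic $J$ has eigenvalues $\pm a$ and $q$ has $0,\pm2a$, so $W=J_{xx}-8J^3$. In case (G), the eigenvalues are $\pm a,\pm b$ and $0,0,\pm a\pm b$. Comparing cubes gives $W=J_{xx}+4J^3-3\tr(J^2)J$. These are the stated values of $(\alpha,\beta)$.
\end{proof}

The two bosonic hierarchies are of a known type \cite{AF,SS}. In case (H), the gauge equivalent of $Y_3^0$ is the Sasa--Satsuma equation \cite{SaSa}; see also \cite{GKN}. In case (II), $Y_3^c$ is (\ref{new}) up to a multiple of $S_x$.

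\section{Classification of the Integrable Models}

\begin{theorem}\label{main}
Suppose $V\ne\C^{1|1}$, and let $E$ be a model of order $n\ge2$. Then $E$ commutes with a model of some order $m\ge2$, $m\neq n$, if and only if one of the following holds.
\begin{itemize}
\item[(a)] $E$ is a linear combination of $X_1,\dots,X_n$.
\item[(b)] We are in case {\rm(II)}, $n$ is odd, and $E$ is a linear combination of $Y_1^c,Y_3^c,\dots,Y_n^c$ for some $c\in\C$.
\item[(c)] We are in case {\rm(H)} or {\rm(G)}, $n$ is odd, and $E$ is a linear combination of $Y^0_1,Y^0_3,\dots,Y^0_n$.
\end{itemize}
These alternatives are mutually exclusive, and in {\rm(b)} the constant $c$ is determined by $E$.
\end{theorem}

Sufficiency was proved in Section 3. For the rest of this section, $E$ and $E'$ are commuting models of different orders $n,m\ge2$. We use the symbolic method \cite{SW}, and we evaluate the first obstruction on a resonant set in the manner of Zakharov and Schulman \cite{ZS}.

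\subsection{Symbols}

Introduce coordinates $z\in\Hom(V_1,V_2)$ and $w\in\Hom(V_2,V_1)$ by
\[
S=I-\begin{pmatrix}1\\ z\end{pmatrix}(1+wz)^{-1}\begin{pmatrix}1&w\end{pmatrix}
=\Sigma-\begin{pmatrix}0&w\\ z&0\end{pmatrix}+\cdots .
\]
By covariance, $E$ is determined by its power series
\[
z_t=\omega(\partial)z+\cdots,\qquad w_t=\tilde\omega(\partial)w+\cdots .
\]
Here $\omega,\tilde\omega$ are scalar polynomials of degree $n$ vanishing at $0$, and every term of $z_t$ has one more factor $z$ than factors $w$. Write $\mu,\tilde\mu$ for the corresponding polynomials of $E'$. For $X_n$ they are $\xi^n$ and $-(-\xi)^n$.

The \emph{symbol} $K^{(d)}$ of the terms of degree $d$ in $z_t$ is their multilinear part on the arguments $z_1e^{\xi_1x},w_2e^{\xi_2x},\dots,z_de^{\xi_dx}$, with the exponential removed. It is a polynomial of degree at most $n$ in $\xi$, with tensor coefficients. Put
\[
\Omega^{(d)}_\omega=\omega(\xi_1+\dots+\xi_d)-\sum_{i\ \rm odd}\omega(\xi_i)-\sum_{i\ \rm even}\tilde\omega(\xi_i).
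\]
This polynomial has degree $n$ and is divisible by no $\xi_i$. In degree $d$, commutativity reads
\begin{equation}\label{comm}
\Omega_\omega^{(d)}K'^{(d)}-\Omega_\mu^{(d)}K^{(d)}+\mathcal R^{(d)}=0,
\end{equation}
where $\mathcal R^{(d)}$ involves only nonlinear terms of lower degree, and $\mathcal R^{(3)}=0$. We omit the superscript when $d=3$. All statements have analogues for the equation of $w$.

Every model commutes with the off-diagonal generators of $GL(V)$. These are $(\delta z,\delta w)=(a,waw)$ and $(zbz,b)$, with $a,b$ constant. This has two consequences. First,
\begin{equation}\label{soft}
K|_{\xi_1=0}=K|_{\xi_3=0}=0,\qquad K|_{\xi_2=0}=-\Omega_\omega C,
\end{equation}
where $C(z,w,z')=zwz'+z'wz$. The tensor $C$ vanishes only when $V=\C^{1|1}$ (see Section 4.4). Second:
\begin{itemize}
\item[$(*)$] If two models agree below degree $d$, the difference of their symbols of degree $d$ is divisible by $\xi_1\cdots\xi_d$.
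\end{itemize}
Indeed, the lowest term of the difference is invariant under constant shifts of $z$ and $w$.

Let $\Omega_n^{(d)}$ be the polynomial $\Omega^{(d)}_\omega$ of $X_n$. Facts of the following kind are standard in the symbolic method, and the argument by singular points goes back to Beukers (see \cite{SW}).

\begin{lemma}\label{gcd}
Let $n\ne m$ and $n,m\ge2$. For $d\ge5$, the polynomials $\Omega_n^{(d)}$ and $\Omega_m^{(d)}$ are coprime. For $d=3$, their greatest common divisor divides $(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_1+\xi_3)$.
\end{lemma}

\begin{proof}
Put $x_0=\sum\xi_i$ and $x_i=(-1)^{i+1}\xi_i$. Then $\Omega_n^{(d)}=\sum_{i=0}^d(-1)^ix_i^n$ on the hyperplane $\sum(-1)^ix_i=0$. At a singular point of its zero set all $x_i^{n-1}$ are equal, so there are finitely many singular points in $\mathbb P^{d-1}$. A factorization would give a singular set of dimension at least $d-3$. So for $d\ge5$ the polynomials are irreducible, and their degrees differ.

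For $d=3$ put $x_{0,2}=s\pm a$ and $x_{1,3}=s\pm b$. Then $2s=\xi_1+\xi_3$ and $a^2-b^2=(\xi_1+\xi_2)(\xi_2+\xi_3)$. The factor $s$ divides $\Omega_n$ at most once. At $s=1$,
\[
\Omega_n=f_n(a^2)-f_n(b^2),\qquad f_n(a^2)=(1+a)^n+(1-a)^n .
\]
The polynomial $f_n$ has degree $\nu=\lfloor n/2\rfloor$. Its critical points are $-\tan^2\phi_j$, where $\phi_j=\pi j/(n-1)$ and $1\le j\le\nu-1$. They are simple, and the critical values $2(-1)^j\cos^{1-n}\phi_j$ are distinct.

Hence the curve $(f_n(u)-f_n(v))/(u-v)=0$ has no singular affine point. It meets the line at infinity in $\nu-1$ distinct points, so it is smooth, and therefore irreducible (or empty, if $\nu=1$). Its point on the diagonal nearest to the origin is $u=-\tan^2\phi_1$, which determines $n$. The curves for $n$ and $m$ thus have finitely many common points. This remains true after substituting $u=a^2$, $v=b^2$.
\end{proof}

\subsection{Linear and cubic terms}

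Let $D=\gcd(\Omega_\omega,\Omega_\mu)$. By (\ref{comm}), $K=(\Omega_\omega/D)N$ with $N$ a polynomial. By (\ref{soft}), $N=0$ on $\xi_1=0$ and $N=-DC$ on $\xi_2=0$. So $D$ vanishes on the line $\xi_1=\xi_2=0$.

Put $k=\xi_1$, $s=\xi_1+\xi_2$ and $\delta_\omega(k)=\omega(k)+\tilde\omega(-k)$. Then
\[
\Omega_\omega=-\delta_\omega(k)+s\,\Gamma_\omega,\qquad \Gamma_\omega|_{k=s=0}=\omega'(\xi_3)-\tilde\omega'(0).
\]
Near a generic point of the line, $\Omega_\omega=0$ and $\Omega_\mu=0$ are smooth graphs over $(k,\xi_3)$. Both contain the surface $D=0$, so they coincide, and on this graph $\delta_\omega\Gamma_\mu=\delta_\mu\Gamma_\omega$.

Suppose $\delta_\omega$ and $\delta_\mu$ are not both zero. Divide by the highest power of $k$ common to them and put $k=0$. We get a nontrivial linear relation between $1,\omega',\mu'$, which is impossible because their degrees differ. Therefore
\[
\tilde\omega(\xi)=-\omega(-\xi),\qquad \tilde\mu(\xi)=-\mu(-\xi).
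\]

Consequently there are combinations $X_\omega,X_\mu$ of standard flows with the same linear parts as $E,E'$. By (\ref{soft}), the cubic symbol of $X_2$ is $-2\xi_1\xi_3C$, while $\Omega_2=2(\xi_1+\xi_2)(\xi_2+\xi_3)$. Since $X_\omega$ commutes with $X_2$, its cubic symbol is $-2\xi_1\xi_3C\,\Omega_\omega/\Omega_2$.

The cubic symbols of $E-X_\omega$ and $E'-X_\mu$ are $(\Omega_\omega/D)N_1$ and $(\Omega_\mu/D)N_1$, with one polynomial $N_1$. By Lemma \ref{gcd} applied to the leading parts, $\deg N_1\le\deg D\le3$. By $(*)$, $N_1$ is divisible by $\xi_1\xi_2\xi_3$. Thus
\[
N_1=-\xi_1\xi_2\xi_3\,T
\]
with a constant tensor $T$. This tensor is covariant and symmetric in its outer arguments, so
\begin{equation}\label{T}
T(z,w,z')=\alpha\,C(z,w,z')+\beta\big(\str(wz)z'+\str(wz')z\big).
\end{equation}
The equation for $w$ gives a tensor $\tilde T$ in the same way.

If $T=\tilde T=0$, then $E,E'$ agree with $X_\omega,X_\mu$ through degree three. We return to this case in Section 4.5. Otherwise we may assume $T\ne0$, exchanging $V_1$ and $V_2$ if necessary. Then $\deg D=3$. Since $\Omega_2$ divides $D$, Lemma \ref{gcd} gives
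\[
D=(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_1+\xi_3-2c)
\]
for some $c\in\C$. The vanishing of $\Omega_\omega$ on $\xi_1+\xi_3=2c$ says that
\begin{equation}\label{odd}
\omega_o(k):=\omega(c+k)-\omega(c)\quad\text{is odd},
\end{equation}
and likewise for $\mu_o$.

From now on write $\xi=k+c$ for arguments of type $z$, and $\xi=k-c$ for arguments of type $w$. Then $\Omega^{(d)}_\omega=\omega_o(\sum k_i)-\sum\omega_o(k_i)$. Moreover $K=\Omega_\omega R$ and $K'=\Omega_\mu R$, where
\begin{equation}\label{R}
R=-\frac{(k_1+c)(k_3+c)\,\big[(k_1+k_3)C+(k_2-c)T\big]}{(k_1+k_2)(k_2+k_3)(k_1+k_3)} .
\end{equation}
For the equation of $w$, replace $c,T$ by $-c,\tilde T$. For $E=Y_3^c$ we have $\Omega_\omega=3D$. So the constants $c,\alpha,\beta$ here are those of (\ref{Y3}), and $T\neq0$.

\subsection{The quintic obstruction}

Evaluate (\ref{comm}) for $d=5$ on the following arguments, with $k,l,p$ generic:
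\[
z\text{ at }k,\qquad z\text{ at }-k,\qquad y\text{ at }l,\qquad w\text{ at }-l,\qquad w'\text{ at }p .
\]
Here $y$ is of type $z$. Both polynomials $\Omega^{(5)}$ vanish, so $\mathcal R^{(5)}=0$. The remainder $\mathcal R^{(5)}$ is a sum over triples of arguments of mixed type. For each triple, one inserts the cubic term of $E'$ on that triple into the cubic term of $E$, and subtracts the same with $E$ and $E'$ exchanged.

If the triple contains no opposite pair of frequencies, both factors $R$ are finite. The inner and outer factors $\Omega$ differ only in sign, so the contribution cancels.

If a cubic symbol is evaluated at $k_i=-k_j=a$, with third frequency $b$, its value is $(\omega_o'(b)-\omega_o'(a))\,r$, where $r=\lim(k_i+k_j)R$. From (\ref{R}),
\begin{align}
r&=\frac{(a^2-c^2)(b-c)}{b^2-a^2}\,T(z,w,z')&&(z,z'\text{ at }a,-a),\label{r1}\\
r&=-\frac{(a+c)(b+c)}{b^2-a^2}\big[(a+b)C-(a+c)T\big](y,w,z)&&(y,w\text{ at }a,-a).\label{r2}
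\end{align}
Each of the five remaining triples therefore contributes a composition of two residues $r$, multiplied by $\pm\Delta$, where
\[
\Delta=(\omega_o'(p)-\omega_o'(l))(\mu_o'(l)-\mu_o'(k))-(\mu_o'(p)-\mu_o'(l))(\omega_o'(l)-\omega_o'(k)).
\]
The sign is $+$ for $\{z,z,w\}$ and $\{z,z,w'\}$. It is $-$ for $\{y,w,w'\}$ and for the two triples $\{y,w,z\}$. Up to sign, $\Delta$ is the determinant of $1,\omega'_o,\mu'_o$ at $k,l,p$, so $\Delta\not\equiv0$. Dividing by $\Delta$, we obtain a rational identity of classical Yang--Baxter type that depends only on $c,T,\tilde T$. We need two facts about it.

First, $\tilde T$ enters only through the triple $\{y,w,w'\}$, as a nonzero multiple of
\begin{equation}\label{Tt}
T\big(z,\tilde T(w,y,w'),z\big).
\end{equation}

Second, the triples containing $w'$ have denominator $(p^2-k^2)(p^2-l^2)$ and so are regular at $k=l$. Put $\Psi_M(y;z,z')=T(y,w',M(z,w,z'))$. By (\ref{r1}) and (\ref{r2}), the other three triples sum to $(k^2-c^2)(l+c)(p-c)/(k^2-l^2)$ times
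\[
\frac{(l^2-c^2)\Psi_T(y;z,z)}{p^2-l^2}
+\frac{2(k^2+cl)\Psi_C(z;y,z)-2c(l+c)\Psi_T(z;y,z)}{p^2-k^2}.
\]
This expression must vanish at $k=l$. Hence
\[
(l-c)\Psi_T(y;z,z)+2l\,\Psi_C(z;y,z)-2c\,\Psi_T(z;y,z)=0
\]
for all $l$. The coefficient of $l$ gives, after polarization,
\begin{equation}\label{A}
\Psi_T(y;z,z')+\Psi_C(z;y,z')+\Psi_C(z';y,z)=0 .
\end{equation}
In particular $\Psi_{T-C}$ is minus the cyclic sum of $\Psi_C$, so it is totally symmetric in $y,z,z'$. The constant term then gives
\begin{equation}\label{B}
c\,\Psi_{T-C}=0 .
\end{equation}

\subsection{Solution of the obstruction}

Let $Z=V_2\otimes V_1^*$ be the space of the variables $z$. Regard $T$ as an operator on $Z\otimes Z$ through $\str(w''T(z,w,z'))=\langle w''\otimes w,T(z\otimes z')\rangle$. Let $P_1,P_2$ be the graded flips of the factors $V_1^*$ and $V_2$, and put $\Pi^\pm=\frac14(1\pm P_1)(1\pm P_2)$. Then $C=P_1+P_2$ and $T=\alpha C+\beta(1+P_1P_2)$, that is,
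\[
C=2(\Pi^+-\Pi^-),\qquad T=2(\gamma_+\Pi^+-\gamma_-\Pi^-),\qquad \gamma_\pm=\alpha\pm\beta .
\]
We have $\Pi^+=0$ exactly when some $V_i$ is $\C^{0|1}$, and $\Pi^-=0$ exactly when some $V_i$ is $\C^{1|0}$. So $C=0$ only for $V=\C^{1|1}$. Reversing parity exchanges the labels $\pm$. As $T\neq0$, we may therefore assume that $\gamma_+\ne0$ and that neither $V_i$ is $\C^{0|1}$.

On $Z^{\otimes3}$, the tensor $\Psi_M$ is the operator $T_{23}M_{12}$. The group $S_3\times S_3$ acts on $Z^{\otimes 3}$. For the diagonal $S_3$, equation (\ref{A}) implies:
\begin{itemize}
\item[(i)] $T_{23}(T+2C)_{12}$ vanishes on invariant vectors;
\item[(ii)] $T_{23}(T-C)_{12}$ vanishes on nontrivial irreducible submodules.
\end{itemize}
Let $\mathbf1$ and $\mathbf2$ be the trivial and the two-dimensional irreducible representations of $S_3$. The representation $\mathbf1$ occurs in $V_i^{\otimes3}$ unless $V_i$ is $\C^{0|1}$ or $\C^{0|2}$. The representation $\mathbf2$ occurs exactly when $\dim V_i\ge2$ \cite{BR}. We examine the possible components of $Z^{\otimes3}$.

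On $\mathbf1\otimes\mathbf1$ we have $\Pi^+=1$ and $\Pi^-=0$, so (i) gives $\gamma_+=-2$.

On $\mathbf1\otimes\mathbf2$ or $\mathbf2\otimes\mathbf1$ we have $\Pi^-=0$ and $\Pi^+_{23}\Pi^+_{12}\ne0$, so (ii) gives $\gamma_+=1$.

On $\mathbf2\otimes\mathbf2$, let $u,v$ be orthonormal eigenvectors of the transposition $(12)$ in $\mathbf 2$, with eigenvalues $1,-1$. Let $u'$ be a unit vector fixed by $(23)$. Then $\langle u,u'\rangle^2=\frac14$ and $\langle v,u'\rangle^2=\frac34$. The operators $\Pi^+_{12}$ and $\Pi^-_{12}$ project onto $u\otimes u$ and $v\otimes v$. Apply (i) to the invariant $u\otimes u+v\otimes v$. Apply (ii) to $u\otimes u-v\otimes v$, which lies in a copy of $\mathbf2$. The components along $u'\otimes u'$ give
\[
(\gamma_++2)-3(\gamma_-+2)=0,\qquad (\gamma_+-1)+3(\gamma_--1)=0 .
\]
Hence $\gamma_+=4$ and $\gamma_-=0$.

The values $-2,1,4$ are distinct, so neither $V_i^{\otimes3}$ contains both $\mathbf1$ and $\mathbf2$. Each $V_i$ is therefore $\C^{1|0}$ or $\C^{0|2}$. Up to our identifications, the three possibilities are (H), (II) and (G), with $\gamma_+=-2,1,4$ respectively. In each of them $T$ is uniquely determined, since $\Pi^-=0$ in the first two. It is thus the tensor of $Y_3^c$.

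In cases (H) and (G), the operator $T_{23}(T-C)_{12}$ is nonzero on $\mathbf1\otimes\mathbf1$ and on $u\otimes u$ respectively. So (\ref{B}) forces $c=0$. In case (II) we have $T=C$, and $c$ is free.

Finally, the pair $Y^c_3,Y^c_5$ satisfies the identity of Section 4.3 with the same $c$ and $T$, and with its own tensor $\tilde T_Y$. Subtracting the two identities and using (\ref{Tt}), we find
\[
T\big(z,(\tilde T-\tilde T_Y)(w,y,w'),z\big)=0 .
\]
The values of a nonzero covariant tensor span the irreducible module $\Hom(V_2,V_1)$. Since $T\ne0$, it follows that $\tilde T=\tilde T_Y$.

\subsection{Terms of higher degree}

Section 4.2, applied to the pairs $Y^c_3,Y^c_j$, shows that every $Y_j^c$ satisfies (\ref{odd}) and has cubic symbol $\Omega R$ with the same $R$. The linear parts of the $Y_j^c$ have degrees $1,3,5,\dots$. They therefore form a basis of the polynomials that satisfy (\ref{odd}) and vanish at $0$.

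So in every case there are commuting combinations $E_0,E_0'$, of the $X_j$ or of the $Y^c_j$, that agree with $E,E'$ through degree three. Suppose the two pairs first differ in degree $d\ge5$, by symbols $\delta K$ and $\delta K'$. Then (\ref{comm}) gives
\[
\Omega_\omega^{(d)}\delta K'=\Omega^{(d)}_\mu\delta K .
\]
By Lemma \ref{gcd} these two polynomials $\Omega$ are coprime, so $\Omega^{(d)}_\omega$ divides $\delta K$. Since $\deg\delta K\le n$, the quotient is constant. By $(*)$, $\xi_1$ divides $\delta K$, but it does not divide $\Omega_\omega^{(d)}$. Hence $\delta K=\delta K'=0$. The same argument applies to the equation for $w$, and we have a contradiction. Thus $E=E_0$.

The alternatives are distinguished by $V$ and by whether $T=0$. When $T\neq0$, (\ref{odd}) determines $c$ from the two leading coefficients of $\omega$. This completes the proof of Theorem \ref{main}.\hfill$\square$

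\section{Fifth-order Models and Gauge Equivalent Equations}

Under constraint (I), Theorem \ref{main} shows that the model $X_5$ of \cite{JZGY} is the only integrable fifth-order model, up to rescaling $t$ and adding lower standard flows. We now make the additional models under constraint (II) explicit.

Put $S^{[0]}=S_x$ and $S^{[j+1]}=[S,[S,S^{[j]}_x]]-c[S,S^{[j]}]$. The combination of $Y_1^c,Y_3^c,Y_5^c$ with $\omega=(\xi-c)^5+c^5$ is
\begin{equation}\label{Y5}
S_t=X_5-5cX_4+10c^2X_3-10c^3X_2+5c^4X_1-5\sum_{i+j+l=2}S^{[i]}S^{[j]}S^{[l]},
\end{equation}
where the sum has six terms, with $i,j,l\ge0$. To see this, note that $\Omega_\omega/D=5\sum_{i\le j}k_ik_j$. So the two models agree through degree three, by Section 4.2. Their difference is given by a $W$ of degree five and weight five, which contains no derivatives. Each of its monomials has three factors from one block of $J$. That block has only two entries, both anticommuting, so the difference vanishes.

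We turn to the gauge equivalent equations (\ref{flow}). Write
\[
\hat J=i\begin{pmatrix}0&0&\psi_1\\0&0&\psi_2\\ \bar\psi_1&\bar\psi_2&0\end{pmatrix},
\qquad \eta=\bar\psi_{2x}-c\bar\psi_2 .
\]
For $n=3$ we have $Q_3=\hat W+A+\frac12c^3h_3$, with $\hat W$ as in (\ref{W3}). The last term comes from $Q=(\lambda H-ch_3)/\sqrt{\lambda^2+c^2}$ at $\hat J=0$. The block-diagonal part satisfies $A_x=[\hat J,\hat W]$, so $A=[\hat J,\hat J_x]+c\sigma\hat J^2$. Hence
\[
\hat J_t=\hat J_{xxx}+3\hat J\hat J_x\hat J+3c\sigma\hat J^3-\tfrac32c^2\hat J_x .
\]
After removing the last term by a moving frame, we obtain the fermionic equation
\begin{equation}\label{F3}
\psi_{1t}=\psi_{1xxx}-3\eta\,\psi_2\psi_1 .
\end{equation}
The equation for $\psi_2$ follows by exchanging the indices. For imaginary $c$, the equations for $\bar\psi_1,\bar\psi_2$ are the conjugate ones.

For $n=5$, first take $c=0$. The recursion (\ref{rec}) for $X_5$, together with (\ref{Y5}) and $J^5=0$, gives
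\begin{align*}
W&=J_{xxxx}+J^2J_{xx}+J_{xx}J^2+3JJ_{xx}J-J_xJJ_x+3JJ_x^2+3J_x^2J,\\
A&=[J,J_{xxx}]-[J_x,J_{xx}]+[J^3,J_x]+2J[J,J_x]J .
\end{align*}
Differentiation confirms that $A_x=[J,W]$. The quintic term of $J_t=W_x-[J,A]$ is $5J^2J_xJ^2$.

For general $c$, use (\ref{odd}) and add lower flows and the phase rotation $\hat J_t=\sigma\hat J$ to make the linear part $\partial^5\hat J$. With $c$ of weight one, the equation is homogeneous of weight six. A quintic term containing $c$ then has no derivatives and vanishes as above. By (\ref{comm}), the cubic symbol is $\frac53\sum_{i\le j}k_ik_j$ times that of (\ref{F3}). The new fermionic fifth-order equation is therefore
\begin{equation}\label{F5}
\begin{split}
\psi_{1t}={}&\psi_{1xxxxx}-5\big[\eta_{xx}\psi_2\psi_1+\eta_x(\psi_2\psi_1)_x
+\eta(\psi_{2xx}\psi_1+\psi_{2x}\psi_{1x}+\psi_2\psi_{1xx})\big]\\
&+5\bar\psi_1\psi_{1x}\bar\psi_2\psi_2\psi_1 .
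\end{split}
\end{equation}

\section{Summary and Discussion}

We have found all HS models of the form (\ref{model}) that have a higher symmetry of the same form, for every $V\ne\C^{1|1}$. In this class one such symmetry implies infinitely many, as well as a Lax pair. The two constraints of $SU(2/1)$ behave differently. Constraint (I) admits one hierarchy. Constraint (II) admits in addition the family $Y^c_n$, whose Lax operator (\ref{lax}) is not of the form $\lambda S$. Among models homogeneous in the number of derivatives, and up to rescaling $t$, (I) has exactly one integrable model of each order $n\ge2$. Constraint (II) has one of each even order and two of each odd order $n\geq3$.

The new family has a limit with the on-site interaction of the Hubbard model. Replace $\psi_j,\bar\psi_j$ by $\epsilon\psi_j,\epsilon\bar\psi_j$, put $c=iu/(3\epsilon^2)$, and let $\epsilon\to0$. Then (\ref{F3}) becomes
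\[
\psi_{1t}=\psi_{1xxx}+iu\,\bar\psi_2\psi_2\psi_1 ,
\]
and (\ref{F5}) tends to a fifth-order symmetry of this equation. Extensions of $psl(2/2)$ are known to underlie the integrability of the Hubbard chain \cite{Be}. We have not derived (\ref{F3}) from a lattice model, and it would be of interest to do so. Models that are nonlocal, or that break the supergroup symmetry, lie outside our classification.

\begin{thebibliography}{99}
\bibitem{Ta} L. A. Takhtajan, Phys. Lett. A 64 (1977) 235.
\bibitem{La} M. Lakshmanan, Phys. Lett. A 61 (1977) 53.
\bibitem{ZT} V. E. Zakharov and L. A. Takhtajan, Theor. Math. Phys. 38 (1979) 17.
\bibitem{FK} A. P. Fordy and P. P. Kulish, Commun. Math. Phys. 89 (1983) 427.
\bibitem{TU} C.-L. Terng and K. Uhlenbeck, Schr\"odinger flows on Grassmannians, arXiv:math/9901086.
\bibitem{LP} J. Langer and R. Perline, Pacific J. Math. 195 (2000) 157.
\bibitem{AA} S. C. Anco and E. Asadi, arXiv:1901.01879.
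\bibitem{DDZ} Q. Ding, X. Dong and S. Zhong, Vortex filaments in Hermitian reductive Lie algebras, arXiv:2607.26650.
\bibitem{MP} V. G. Makhankov and O. K. Pashaev, J. Math. Phys. 33 (1992) 2923.
\bibitem{Guo} J. F. Guo, S. K. Wang, K. Wu, Z. W. Yan and W. Z. Zhao, J. Math. Phys. 50 (2009) 113502.
\bibitem{JZGY} N. Jiang, M. Zhang, J. Guo and Z. Yan, Fifth-order generalized Heisenberg supermagnetic models, arXiv:2001.05431.
\bibitem{SW} J. A. Sanders and J. P. Wang, J. Differential Equations 147 (1998) 410.
\bibitem{MNW} A. V. Mikhailov, V. Novikov and J. P. Wang, Global results on the classification of two-component integrable evolutionary systems, arXiv:2606.25802.
\bibitem{SoW} V. V. Sokolov and T. Wolf, Classification of integrable polynomial vector evolution equations, arXiv:nlin/0611038.
\bibitem{MS} A. Meshkov and V. Sokolov, Classification of integrable vector equations of geometric type, arXiv:1904.09351.
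\bibitem{SS} S. I. Svinolupov and V. V. Sokolov, Theor. Math. Phys. 108 (1996) 1160.
\bibitem{Se} A. N. Sergeev, Math. USSR Sbornik 51 (1985) 419.
\bibitem{BR} A. Berele and A. Regev, Adv. Math. 64 (1987) 118.
\bibitem{DS} V. G. Drinfeld and V. V. Sokolov, J. Soviet Math. 30 (1985) 1975.
\bibitem{Sch} M. Scheunert, The Theory of Lie Superalgebras, Lecture Notes in Math. 716, Springer, 1979.
\bibitem{AF} C. Athorne and A. Fordy, J. Phys. A 20 (1987) 1377.
\bibitem{SaSa} N. Sasa and J. Satsuma, J. Phys. Soc. Jpn. 60 (1991) 409.
\bibitem{GKN} S. Ghosh, A. Kundu and S. Nandy, Soliton solutions, Liouville integrability and gauge equivalence of Sasa Satsuma equation, arXiv:solv-int/9904018.
\bibitem{ZS} V. E. Zakharov and E. I. Schulman, Physica D 1 (1980) 192.
\bibitem{Be} N. Beisert, J. Stat. Mech. (2007) P01017.
\end{thebibliography}

\end{document}
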